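\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\push}{\emph{push}}
\newcommand{\pull}{\emph{pull}}
\newcommand{\pp}{\emph{push\&pull}}

\begin{document}
\title{Asymptotics for Push and Pull on Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the runtimes of the rumor spreading protocols \push, \pull\ and \pp, up to a factor $1+o(1)$, on all locally sparse Cayley graphs of abelian groups. These are the graphs whose degree $d$ tends to infinity and in which every subgraph on $d^{O(1)}$ vertices has average degree $o(d)$. We assume neither a spectral gap nor a product structure.

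Let $P$ be the transition matrix of the simple random walk. The runtime of \pull\ is asymptotic to the first $t$ for which all entries of $(\Id+P)^t$ are at least one. For \pp\ the same holds with $2P$ in place of $P$, and there is a similar formula for \push. As an example we compute the three leading constants on the hypercube. We also show that growing degree alone is not a sufficient assumption.
\end{abstract}

\section{Introduction}
Randomized rumor spreading is a basic way of passing a message through a network without central coordination \cite{Demers,FG,Karp}. At the start one vertex of a connected graph $G$ is informed. In every round each vertex calls a neighbor, chosen uniformly and independently of everything else. In \push\ an informed caller informs the vertex that it calls, in \pull\ a caller learns the rumor if it calls an informed vertex, and in \pp\ both happen. We write $I_t$ for the set of informed vertices after $t$ rounds. The \emph{runtime} is the first $t$ for which $I_t$ contains all $n$ vertices, and we denote it by $X^{\rm push}$, $X^{\rm pull}$ or $X^{\rm pp}$. We ask how the runtime depends on the network, including the leading constant. As usual, whp means with probability $1-o(1)$.

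\paragraph{Related Work}
On the complete graph the runtimes of \push, \pull\ and \pp\ are asymptotic to $\log_2n+\ln n$, $\log_2 n$ and $\log_3n$, see \cite{FG,Pittel,Karp,DK}. Even the distributions are known there, for \push\ by Daknama, Panagiotou and Reisser \cite{DPRpush} and for \pull\ by Panagiotou and Reisser \cite{PR}. The same leading terms appear on almost regular graphs whose nontrivial eigenvalues are small compared to the degree \cite{PPSS,DPRrobust}, and the leading constant of \push\ is also known on random regular graphs \cite{FP}. In all these cases the graph expands so well that the location of the informed vertices hardly matters.

For networks with a nontrivial geometry there are general bounds in terms of conductance \cite{CGLP}, vertex expansion \cite{Giak} and mixing time \cite{ES}, but they lose at least a constant factor. The standard test case is the hypercube. There \push\ needs $O(\log n)$ rounds \cite{FPRU} and is slower than on the complete graph by a constant factor \cite{PPSS}. Doerr and Kostrygin \cite{DK} name the leading constant as a major open problem.

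The results closest to ours concern the asynchronous model, which is first-passage percolation with exponential weights. Fill and Pemantle \cite{FillP}, following an idea of Durrett, bounded the passage time across the hypercube from below by the first moment of a branching random walk. Martinsson proved that this bound is sharp \cite{M16}. In \cite{M18} he characterized when it is sharp for two diagonal vertices in high Cartesian powers of a fixed graph. It is sharp if that graph is an abelian Cayley graph, but not in general. Dey and Kim \cite{DeyKim} obtained the passage time on spread-out cycles from a branching random walk. These results concern the time between two given vertices, and their proofs use the product structure or the one-dimensional structure of the graph.

\paragraph{Results}
Let $\Gamma$ be an abelian group of order $n$, and let $S=-S\subseteq\Gamma\setminus\{0\}$ be a generating set of size $d\ge2$. In the Cayley graph $G$ the neighbors of $x$ are the elements of $x+S$. The rumor starts at $0$. Let $P$ be the transition matrix of the simple random walk on $G$, and for $\kappa\in\{1,2\}$ set
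\[
\tau_\kappa(x)=\min\big\{t\in\mathbb N_0:(\Id+\kappa P)^t(0,x)\ge1\big\}.
\]
We call $G$ \emph{$K$-sparse} if every nonempty set of at most $d^K$ vertices induces a subgraph of average degree at most $d/K$. A sequence of graphs is \emph{locally sparse} if for every $K$ all but finitely many of its members are $K$-sparse. This forces $d\to\infty$ and $d=n^{o(1)}$.

\begin{theorem}\label{main}
For every locally sparse sequence of abelian Cayley graphs, whp
\[
X^{\rm pull}=(1+o(1))\max_{x\in\Gamma}\tau_1(x),\qquad
X^{\rm pp}=(1+o(1))\max_{x\in\Gamma}\tau_2(x)
\]
and
\[
X^{\rm push}=(1+o(1))\ln\sum_{x\in\Gamma}e^{\tau_1(x)}.
\]
\end{theorem}

The quantity $(\Id+\kappa P)^t(0,x)$ is the expected number of copies of the rumor at $x$ if every copy were forwarded separately. It may be exponentially large on most of the graph long before the last vertex is informed, whereas the protocols keep one copy per vertex. The theorem says that discarding all other copies costs nothing to first order. The formula for \push\ differs from the others because a vertex receives no call in a round with probability about $1/e$. In particular, all three runtimes are concentrated, and they can be computed from the characters $\chi$ of $\Gamma$, since
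\[
(\Id+\kappa P)^t(0,x)=\frac1n\sum_\chi\Big(1+\frac\kappa d\sum_{s\in S}\chi(s)\Big)^t\chi(x).
\]

Local sparseness is easy to check. By \eqref{eq:dense} below it suffices that $d\to\infty$ and that, for some fixed $c>0$, we have $P^{2k}(0,0)=O(d^{-ck})$ for every fixed $k$. This bound holds in the following cases, because a short closed walk has to use every factor, or generator, either not at all or at least twice:
\begin{itemize}
\item Cartesian products of abelian Cayley graphs of degree at most $d^{1-c}$, such as tori of growing dimension with arbitrary side lengths, and Hamming graphs over a fixed alphabet;
\item generating sets for which the length of the shortest nontrivial additive relation tends to infinity, such as the columns of a parity check matrix of a binary code with growing distance.
\end{itemize}
The second case contains, whp, the circulant graphs of prime order $n$ with $d/2$ random generators whenever $d\to\infty$ and $d=n^{o(1)}$. The diameters in this class range from $o(\log n)$ to $n^{o(1)}$.

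As an illustration we evaluate the formulas on the hypercube. For $0\le\beta\le1$ and $c>\beta$ let
\[
\psi_\kappa(c,\beta)=c\ln\frac ce+\min_{\rho>0}\big\{\rho+\beta\ln\sinh(\kappa\rho)+(1-\beta)\ln\cosh(\kappa\rho)-c\ln\rho\big\},
\]
and set $c_\kappa(\beta)=\inf\{c>\beta:\psi_\kappa(c,\beta)>0\}$.

\begin{corollary}\label{cube}
On the $d$-dimensional hypercube, in probability as $d\to\infty$,
\[
\frac{X^{\rm pull}}d\to c_1(1),\qquad \frac{X^{\rm pp}}d\to c_2(1),\qquad
\frac{X^{\rm push}}d\to\max_{0\le\beta\le1}\big\{c_1(\beta)-\beta\ln\beta-(1-\beta)\ln(1-\beta)\big\}.
\]
\end{corollary}

Numerically these limits are about $1.51$, $1.09$ and $1.89$. So \pp\ needs only about nine percent more rounds than the diameter.

The complete graph is not locally sparse, although the three formulas give the correct answer there. One might hope that $d\to\infty$ is all that is needed, but this is false.

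\begin{proposition}\label{rook}
On the Cartesian product of the complete graphs $K_{b^2}$ and $K_b$ we have, as $b\to\infty$, $\max_x\tau_1(x)\le(2+o(1))\log_2d$, while whp $X^{\rm pull}\ge2.1\log_2d$.
\end{proposition}

We leave open whether Theorem~\ref{main} holds for all abelian Cayley graphs with $d\to\infty$ and $d=n^{o(1)}$. Our method also gives no information on lower order terms.

\paragraph{Outline}
Subsection~\ref{s:main} states three key lemmas and derives Theorem~\ref{main} from them. Corollary~\ref{cube} and Proposition~\ref{rook} are shown in Subsections~\ref{s:cube} and~\ref{s:rook}. The core of the argument is in Subsection~\ref{s:paths}. The first moment counts paths, and a second moment computation fails if these paths first multiply and later have to pass a bottleneck. We cut the paths into short chunks and use commutativity to reorder the chunks, so that gains and losses alternate. This works for every generating set, and it loses only a subexponential factor. The key lemmas, proved in Subsections~\ref{s:growth}--\ref{s:low}, make up for this factor by connecting large sets rather than single vertices.

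Several ingredients are standard. Bounding connection probabilities by the overlap of two random paths goes back to \cite{CD,BPP}, and the symmetry between \push\ and \pull\ under time reversal is used in \cite{CGLP}. The greedy ordering in Lemma~\ref{balance} is the one-dimensional case of Steinitz's lemma. Lemma~\ref{heat} combines a Nash-type truncation with an eigenvalue bound from \cite{Hayes}.

\section{Proofs}
\subsection{Proof of Theorem~\ref{main}}\label{s:main}

\paragraph{Notation.}
We fix a locally sparse sequence. Inequalities are claimed for its sufficiently large members, and error terms are uniform in the vertices, sets and times involved. Let $\kappa=1$ for \push\ and \pull, and $\kappa=2$ for \pp. We drop the index $\kappa$ and write
\[
p_t(y)=P^t(0,y),\quad m_t(y)=(\Id+\kappa P)^t(0,y),\quad Y_t=\{y:m_t(y)\ge1\},
\]
as well as $\tau=\max_x\tau(x)$ and $\sigma=\ln\sum_xe^{\tau(x)}$. We have
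\begin{equation}\label{eq:basic}
m_t=\sum_{k=0}^t\binom tk\kappa^kp_k,\qquad m_{r+t}=m_r*m_t,\qquad \sum_ym_t(y)=(1+\kappa)^t .
\end{equation}
Hence $m_t$ is symmetric, non-decreasing in $t$ and at least $p_t$. Moreover $Y_r+Y_t\subseteq Y_{r+t}$ and $|Y_t|\le3^t$. In particular $n\le3^\tau$ and $\tau\le\sigma\le3\tau$.

If a nonempty set $A$ induces average degree $\eta d$, then for even $r$
\begin{equation}\label{eq:dense}
p_r(0)\ge\eta^r/|A|\qquad\text{and}\qquad m_r(0)\ge(1+\eta)^r/|A|.
\end{equation}
Indeed, for $M\in\{P,\Id+\kappa P\}$ the largest entry of $M^r$ is on the diagonal, and Jensen's inequality gives $\langle\one_A,M^r\one_A\rangle/|A|\ge(\langle\one_A,M\one_A\rangle/|A|)^r$.

In a given round $v$ \emph{transmits} to $w$ if $v$ calls $w$ (\push), if $w$ calls $v$ (\pull), or if one of the two happens (\pp). For neighbors this has probability at most $\kappa/d$, so a union bound over chains of transmissions yields
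\begin{equation}\label{eq:first}
\Pr(y\in I_t)\le m_t(y).
\end{equation}
A set $A$ \emph{reaches} a set $B$ in a range of rounds if, with $A$ informed before these rounds, some vertex of $B$ is informed after them. For a vertex $x$ and a time $T$, the \emph{backward process} consists of the sets of vertices that reach $x$ in rounds $T-r+1,\dots,T$, for $r=0,1,\dots$. It is distributed like the protocol started at $x$ with \push\ and \pull\ interchanged. All lemmas below hold for all three protocols, and so they apply to backward processes too.

Let $K\to\infty$ be the largest integer for which $G$ is $K$-sparse, and let $\ell=\lfloor\min\{K,\ln d\}^{1/3}\rfloor$. We call a number of rounds \emph{long} if it is at least $\ell\ln d$. A \emph{trap} is a set that induces average degree greater than $d/100$, and $N$ is the smallest size of a trap. Then $d^K<N\le n$. Thus every time that is at least a fixed multiple of $\ln N$, or of $\tau$, is long.

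Finally fix $0<\eps<10^{-4}$, set $\alpha=\eps^2/100$ and $\theta=\alpha/2000$, and let
\[
u=\min\big\{s\in\mathbb N:\ \max\{N,|Y_s|\}<e^{\theta s}\big\}.
\]
This is the scale at which exponential growth ends. Note that $u>\theta^{-1}\ln N$.

\paragraph{Three key lemmas.}
Below the scale $u$ the informed set grows exponentially.

\begin{lemma}\label{growth}
Let $L\in\mathbb N$ be fixed and let $s<u$ be long. If at least $L$ vertices are informed at the start, then for all $r\in\mathbb N_0$
\[
\Pr\big(|I_{3s+r}|<e^{\theta s/8}\big)\le e^{s-Lr/8}.
\]
\end{lemma}

Two sets of this size are connected as soon as the first moment allows it.

\begin{lemma}\label{connect}
Let $s<u$ be long. There is an integer $0\le j\le s$ with the following property. Let $s\le t=O(s)$ and $|A|,|B|\ge e^{\theta s/8}$. Let $a,b,z$ be independent, where $a$ is uniform in $A$, $b$ is uniform in $B$, and $z$ has distribution $p_j$. If
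\[
\Pr(b-a+z\in Y_t)\ge1/2,
\]
then $A$ reaches $B$ in $t+2s$ rounds with probability at least $1-\exp(-e^{\theta s/200})$.
\end{lemma}

If $u$ is much smaller than $\tau$, then the way to any vertex can be split into parts of length $O(u)$ at little cost.

\begin{lemma}\label{low}
Suppose that $u\le\eps^2\tau$, and let $t=\lceil u/\eps\rceil$ and $t'=\lfloor(1+200\eps)t\rfloor$. Then
\begin{itemize}
\item[a)] $n\le e^{\eps^2\tau/25}$;
\item[b)] $\sum_{y\notin Y_{300u}}m_{19u}(y)\le e^{-u}$;
\item[c)] every $x\in\Gamma$ is a sum of at most $(1+\eps)\tau/t+1$ elements of $Y_{t'}$.
\end{itemize}
\end{lemma}

We also need a simple tail bound.

\begin{lemma}\label{retry}
Suppose that $J$ tasks are carried out one after the other, each being attempted until it succeeds. An attempt at task $i$ takes $v_i$ rounds and, given the past, fails with probability at most $e^{-\lambda v_i}$, where $\lambda v_i\ge1/4$. Then the total number of rounds exceeds $\sum_iv_i+r$ with probability at most $9^Je^{-\lambda r/2}$.
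\end{lemma}
\begin{proof}
If $F_i$ is the number of failures at task $i$, then the conditional expectation of $e^{\lambda v_iF_i/2}$ given the earlier tasks is at most $\sum_{k\ge0}e^{-\lambda v_ik/2}\le9$. Now apply Markov's inequality.
\end{proof}

\paragraph{Lower bounds.}
Let $j=\lceil\sqrt\tau\,\rceil$. If $m_{\tau-1-j}\ge2^{-j}$ held everywhere, then by \eqref{eq:basic} we would have $m_{\tau-1}\ge1$ everywhere, contrary to the definition of $\tau$. So by \eqref{eq:first} some vertex is whp uninformed after $\tau-1-j$ rounds. This settles \pull\ and \pp.

For \push\ choose $t$ such that $F=\{x:\tau(x)=t\}$ satisfies $t+\ln|F|\ge\sigma-\ln(\tau+1)$, and let $t_0=\max\{t-1-j,0\}$. We claim that whp at least $|F|/4$ vertices are uninformed after $t_0$ rounds. This is clear if $t_0=0$. Otherwise let $F'=\{x:m_{t_0}(x)<2^{1-j}\}$ and let $y$ have distribution $2^{-j}m_j$. For $x\in F$ we have $\E\,m_{t_0}(x-y)=2^{-j}m_{t-1}(x)<2^{-j}$, and hence $\Pr(x-y\in F')\ge1/2$. Summing over $x\in F$ gives $|F'|\ge|F|/2$. By \eqref{eq:first} and Markov's inequality, whp half of $F'$ is uninformed after $t_0$ rounds, which proves the claim.

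If $\ln|F|<\eps\sigma$, this already shows that whp $X^{\rm push}\ge(1-\eps-o(1))\sigma$. Otherwise consider the next $r=\lfloor(1-\eps)\ln|F|\rfloor$ rounds. A given vertex receives no call during them with probability $(1-1/d)^{dr}=e^{-(1+o(1))r}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, whp one of the uninformed vertices receives no call. So again $X^{\rm push}\ge(1-\eps-o(1))\sigma$.

\paragraph{Upper bounds if $u>\eps^2\tau$.}
Let $s=\lfloor\eps^2\tau\rfloor$. By Lemma~\ref{growth} with $L=1$ and $r=16s$, whp the set $A=I_{19s}$ has at least $e^{\theta s/8}$ elements. We condition on such an $A$. Note that $\exp(-e^{\theta s/200})\le n^{-2}$, since $n\le3^\tau$.

Consider first \pull\ and \pp. Let $r=\lceil\eps\tau\rceil$, $L=\lceil32/\eps\rceil$ and $T=\tau+24s+2r$. Fix $x$ and run its backward process from time $T$. This process pushes. So while it has fewer than $L$ vertices, it fails to grow in a step with probability at most $L/d$. Hence it has at least $L$ vertices after $r$ steps, except with probability $2^r(L/d)^{r-L}\le n^{-2}$. By Lemma~\ref{growth}, after another $3s+r$ steps it is a set $B$ of size at least $e^{\theta s/8}$, except with probability $e^{s-4\tau}\le n^{-2}$. There are $\tau+2s$ unexposed rounds between $A$ and $B$. As $Y_\tau=\Gamma$, Lemma~\ref{connect} shows that $A$ reaches $B$ in these rounds, except with probability $n^{-2}$. A union bound over $x$ shows that whp the runtime is at most $T\le(1+3\eps)\tau$.

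Now consider \push, and let $T=\lceil(1+3\eps)\sigma\rceil$. For each $x$ run the backward process from time $T$, continuing with fresh randomness if it gets to time $19s$. Let $D_x$ be the number of steps until it has at least $e^{\theta s/8}$ vertices, and let $B_x$ be the resulting set. The distribution of $(D_x,B_x-x)$ depends neither on $x$ nor on $A$. While the process has fewer than $16$ vertices, at least $d-16$ edges leave it, and it fails to grow in a step with probability at most $e^{-1+16/d}$. After that, Lemma~\ref{growth} applies with $L=16$. Together this gives
\[
\E\,e^{(1-\eps)D_x}=O(e^{4s})\le e^{5s}.
\]
If $D_x=i$, then there are $t_i+2s$ unexposed rounds between $A$ and $B_x$, where $t_i=T-21s-i$. Call $x$ \emph{blocked} if $t_i<s$, or if $\Pr(b-a+z\in Y_{t_i})<1/2$ in the setting of Lemma~\ref{connect} with $B=B_x$. By that lemma, whp all vertices that are not blocked are informed at time $T$.

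For fixed values of $a$, $b-x$ and $z$, exactly $|\Gamma\setminus Y_{t_i}|$ vertices $x$ satisfy $b-a+z\notin Y_{t_i}$. So if $t_i\ge s$, then Markov's inequality gives
\[
\sum_x\Pr(x\text{ is blocked}\mid D_x=i)\le2|\Gamma\setminus Y_{t_i}|\le2e^{\sigma-t_i}.
\]
If $t_i<s$, then the sum is at most $n\le e^\sigma$. In both cases it is at most $2e^{\sigma-(1-\eps)(t_i-s)}$. The expected number of blocked vertices is therefore at most
\[
2e^{\sigma-(1-\eps)(T-22s)}\,\E\,e^{(1-\eps)D_0}\le2e^{\sigma-(1-\eps)T+27s}=o(1).
\]
Hence whp $X^{\rm push}\le T$.

\paragraph{Upper bounds if $u\le\eps^2\tau$.}
Here we treat all protocols together. Let $s=u-1$ and let $t,t'$ be as in Lemma~\ref{low}. Suppose that $v$ is informed and that $w-v\in Y_{t'}$. We attempt to inform $w$ in $T_0=t'+900u+40s$ rounds. Let $A$ be the set reached from $v$ in the first $19s$ of them, and let $B$ be the set of vertices that reach $w$ in the last $19s$. By Lemma~\ref{growth}, \eqref{eq:first} and Lemma~\ref{low}b, with probability at least $1-2e^{-s}-2e^{-u}$ both sets have size at least $e^{\theta s/8}$ and
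\[
A\subseteq v+Y_{300u},\qquad B\subseteq w+Y_{300u}.
\]
Since $p_j\le m_{19u}$, the variable $z$ in Lemma~\ref{connect} lies in $Y_{300u}$ with probability at least $1/2$, and then $b-a+z\in Y_{t'+900u}$. So Lemma~\ref{connect} applies to the rounds in between, and the attempt fails with probability at most $e^{-u/2}$.

We have $T_0\le(1+2000\eps)t$, and thus $e^{-u/2}\le e^{-\eps T_0/3}$. By Lemma~\ref{low}c, any given $x$ is informed after $J\le(1+\eps)\tau/t+1$ tasks of this kind. Note that $J=o(\tau)$ and $t\le\eps\tau+1$. By Lemma~\ref{retry}, $x$ is uninformed after $JT_0+\eps\tau\le(1+O(\eps))\tau$ rounds with probability at most $e^{-\eps^2\tau/6+o(\tau)}$, which is $o(1/n)$ by Lemma~\ref{low}a. So whp the runtime is at most $(1+O(\eps))\tau\le(1+O(\eps))\sigma$, with an absolute implied constant.

As $\eps$ was arbitrary, Theorem~\ref{main} follows. \qed

\subsection{Proof of Corollary~\ref{cube}}\label{s:cube}
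Hypercubes are locally sparse, as $p_{2k}(0)=O(d^{-k})$. Let $x$ have $i$ nonzero coordinates. The matrix $e^{\kappa zP}$ factorizes over the coordinates, so
\[
\sum_{t\ge0}m_t(x)\frac{z^t}{t!}=f(z/d),\qquad\text{where}\quad f(\rho)=e^{d\rho}\sinh^i(\kappa\rho)\cosh^{d-i}(\kappa\rho).
\]
Suppose that $i/d\to\beta$ and $t/d\to c>\beta$, and let $\rho$ minimize $f(\rho)\rho^{-t}$. Then $\rho$ is bounded away from $0$ and $\infty$. The coefficient of order $t$ of $f$ equals $f(\rho)\rho^{-t}\Pr(V=t)$, where $V$ has generating function $\zeta\mapsto f(\rho\zeta)/f(\rho)$. This variable has mean $t$, and it is the sum of a Poisson variable with mean $d\rho$ and an independent variable with variance $O(d)$. Hence $\Pr(V=t)=\Omega(d^{-1/2})$, and Stirling's formula yields $d^{-1}\ln m_t(x)\to\psi_\kappa(c,\beta)$.

The minimizer in the definition of $\psi_\kappa$ satisfies
\[
c=\rho\big(1+\kappa\beta\coth(\kappa\rho)+\kappa(1-\beta)\tanh(\kappa\rho)\big).
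\]
Thus $\partial\psi_\kappa/\partial c=\ln(c/\rho)$ is positive, and it tends to $\ln(1+\kappa)$ as $c\to\infty$. Since also $\tau_\kappa(x)\ge i$, we get $\tau_\kappa(x)/d\to c_\kappa(\beta)$. This holds along every sequence with $i/d\to\beta$, so $c_\kappa$ is continuous and the convergence is uniform. As $\sinh<\cosh$, the function $\psi_\kappa$ decreases in $\beta$, and $c_\kappa$ is maximal at $\beta=1$. The claims follow from Theorem~\ref{main}, where for \push\ we group the vertices by $i$ and apply Stirling's formula to $\binom di$. \qed

\subsection{Proof of Proposition~\ref{rook}}\label{s:rook}
We have $d=b^2+b-2$. Call the $b$ copies of $K_{b^2}$ \emph{rows}. Any vertex can be reached by $t-2$ arbitrary steps within the initial row, followed by at most two prescribed steps. So $m_t(x)\ge(2-o(1))^{t-2}d^{-2}$, which gives the bound on $\tau_1$.

Let $t_1=\lfloor0.99\log_2d\rfloor$, $t_2=\lfloor1.2\log_2d\rfloor$ and $T=\lfloor2.1\log_2d\rfloor$. The expected number of chains of transmissions from $0$ during $t$ rounds that change rows at least $i$ times is at most $(tb/d)^i2^t$. For $t=t_1$ and $i=1$ this is $o(b)$. So whp at least $b/2$ rows contain no informed vertex at time $t_1$. Call such a row \emph{silent} if none of its vertices calls the initial row in rounds $t_1+1,\dots,t_2$. These events are independent and have probability $(1-1/d)^{b^2(t_2-t_1)}\ge d^{-0.31}$. So whp the silent rows contain at least $d^{1.18}$ vertices.

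Whp only $o(d^{1.18})$ vertices are reached by time $T$ along chains with at least two row changes, since $(Tb/d)^22^T=O(d^{1.1}\log^2d)$. Every other chain into a silent row enters it from the initial row after round $t_2$. In each round there is at most one such entry per row in expectation. So, given the first $t_2$ rounds, these chains inform in expectation at most $2^{T-t_2}=o(d)$ vertices of each silent row by time $T$. Hence whp some vertex is uninformed at time $T$. \qed

\subsection{Balanced paths}\label{s:paths}
A \emph{word} is a finite sequence $\xi$ of letters from $S\cup\{0\}$, and its nonzero letters are its \emph{jumps}. The letter $0$ has weight $1$ and every other letter has weight $\kappa/d$. The weight $w(\xi)$ of a word is the product of the weights of its letters, and the weight of a set of words is the sum of their weights. Then $m_t(y)$ is the weight of the set of all words of length $t$ with sum $y$.

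An \emph{arc} is a triple $(r,v,s)\in\mathbb N\times\Gamma\times S$. The \emph{path} $(a,\xi)$ starts at $a\in\Gamma$ and uses the arcs $(r,a+\xi_1+\dots+\xi_{r-1},\xi_r)$ for which $\xi_r\ne0$. For two paths let $|\gamma\cap\gamma'|$ be the number of arcs that they share. Set
\[
q=1-e^{-\kappa/d}\ge(\kappa/d)e^{-2/d},\qquad O(\gamma,\gamma')=q^{-|\gamma\cap\gamma'|}\,\one\{|\gamma\cap\gamma'|\ge1\}.
\]

\paragraph{From paths to rumors.}
We use Janson's inequality \cite[Thm.~2.18]{JLR} in the following form. Let $R$ be a random subset of a finite set whose elements are chosen independently, and let $S_1,\dots,S_k$ be nonempty subsets, with repetitions allowed. Then $R$ contains none of them with probability at most $\exp(-\mu^2/\bar\Delta)$. Here $\mu=\sum_i\Pr(S_i\subseteq R)$, and $\bar\Delta$ is the sum of $\Pr(S_i\cup S_j\subseteq R)$ over all ordered pairs with $S_i\cap S_j\neq\emptyset$, including those with $i=j$.

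\begin{lemma}\label{janson}
Let $Q$ be a distribution on paths of length $t$ that start in $A$, end in $B$ and have at least one jump. Let $\cE=\E\,O(\gamma,\gamma')$, where $\gamma,\gamma'$ are independent with distribution $Q$. Then $A$ fails to reach $B$ in $t$ rounds with probability at most $e^{-1/\cE}$.
\end{lemma}
\begin{proof}
Consider first the model in which every arc transmits independently with probability $q$. Apply Janson's inequality to the arc sets of the paths, repeating $\gamma$ exactly $\lfloor cQ(\gamma)q^{-|\gamma|}\rfloor$ times, where $|\gamma|$ is its number of arcs. As $c\to\infty$ we have $\mu^2/\bar\Delta\to1/\cE$, which is the claim for this model.

Now replace the rounds of this model by rounds of the protocol, one at a time. Condition on all rounds except round $r$. Let $A'$ be the set reached from $A$ before round $r$, and let $B'$ be the set of vertices that reach $B$ after it. Then $A$ fails to reach $B$ if and only if $A'$ and $B'$ are disjoint and nothing is transmitted from $A'$ to $B'$ in round $r$. For disjoint sets with $h$ edges between them, the latter has probability $e^{-\kappa h/d}$ in the independent model. For \push\ it has probability $\prod_{v\in A'}(1-|(v+S)\cap B'|/d)\le e^{-h/d}$, and symmetrically for \pull. For \pp\ it is the product of these two probabilities. So no replacement increases the probability of failure.
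\end{proof}

\paragraph{Short words have small weight.}
Since $p_k\le1/d$ for $k\ge1$, we get from \eqref{eq:basic} that
\begin{equation}\label{eq:short}
m_i(y)\le\one\{y=0\}+3^i/d.
\end{equation}
Local sparseness gives a bound that is useful for larger $i$.

\begin{lemma}\label{heat}
Let $0<\lambda\le1/2$, and suppose that every nonempty set of at most $M$ vertices induces average degree at most $\lambda^2d/4$. Then $p_k(y)\le\lambda^k+2\sqrt{(d+1)/M}$ for all $k$ and $y$.
\end{lemma}
\begin{proof}
Let $A=\{y:p_k(y)>(d+1)/M\}$. Then $A\cup(A+S)$ has at most $M$ elements. By repeatedly removing a vertex of minimum degree, we can orient the subgraph on this set with all out-degrees at most $\lambda^2d/4$. The adjacency matrix of the orientation has row sums at most $\lambda^2d/4$ and column sums at most $d$, and hence norm at most $\lambda d/2$. It follows that $\|P(p_k\one_A)\|_2\le\lambda\|p_k\|_2$. Moreover $\|p_k\one_{\Gamma\setminus A}\|_2^2\le(d+1)/M$. Thus $\|p_{k+1}\|_2\le\lambda\|p_k\|_2+\sqrt{(d+1)/M}$, and the claim follows by induction.
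\end{proof}

With $M=d^K$ and $\lambda=2/\sqrt K$ we obtain from \eqref{eq:basic}, as $K\ge\ell^3$, that
\begin{equation}\label{eq:medium}
m_i(y)\le\big(1+4/\sqrt K\big)^i+2\cdot3^i\sqrt{(d+1)d^{-K}}\le e^{i/\ell}\qquad\text{for }1\le i\le\ell\ln d.
\end{equation}

\paragraph{Reordering.}
The next lemma is the main step of the proof.

\begin{lemma}\label{balance}
Let $t$ be long and $W=m_t(y)\ge1$. There is a set $\cF$ of words of length $t$ with sum $y$ such that $w(\cF)\ge We^{-o(t)}$ and the following holds. Let $E\subseteq\{1,\dots,t\}$ be a union of $h$ disjoint intervals, and fix the letters outside $E$ arbitrarily. Then the choices for the letters in $E$ that produce a word of $\cF$ have total weight at most $Wd^{2h}e^{o(t)}$.
\end{lemma}
\begin{proof}
For a word $\xi$ of length $t$ with sum $y$ define
\[
\Phi_j=\ln m_{t-j}(y-\xi_1-\dots-\xi_j),\qquad0\le j\le t,
\]
so that $\Phi_0=\ln W$ and $\Phi_t=0$. Choose $\xi$ at random with probability $w(\xi)/W$. Given the first $j-1$ letters, the next one takes a value $\xi_j$ with probability $w(\xi_j)e^{\Phi_j-\Phi_{j-1}}$. This has two consequences. First, $\Phi_j-\Phi_{j-1}\le\ln d$. Second, the conditional expectation of $e^{\Phi_{j-1}-\Phi_j}$ is at most $1+\kappa\le3$. Hence $\E\exp\sum_j(\Phi_{j-1}-\Phi_j)_+\le4^t$, and the words with $\sum_j(\Phi_{j-1}-\Phi_j)_+\le2t$ have total weight at least $W/2$. We keep only these words. As $\Phi_0\ge\Phi_t$, they also satisfy $\sum_j(\Phi_j-\Phi_{j-1})_+\le2t$.

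Cut such a word after every position $j$ that is divisible by $\ell$ or satisfies $\Phi_j-\Phi_{j-1}>\ell$. This produces $k\le4t/\ell$ \emph{chunks} of length at most $\ell$. If chunk $i$ occupies the positions $j+1,\dots,j'$, define its \emph{gain} by
\[
g_i=\min\big\{\lceil\Phi_j-\Phi_{j'}\rceil,\,2\ell\big\}.
\]
Only the last letter of a chunk can increase $\Phi$ by more than $\ell$. So with $D=\ln d+\ell^2$ we have
\[
-D\le g_i\le2\ell,\qquad\sum_ig_i\le\ln W+k,\qquad\sum_i|g_i|\le5t.
\]
There are only $e^{O(t\ln\ell/\ell)}=e^{o(t)}$ possibilities for the positions of the cuts and the integers $g_i$. Hence there is a set $\cF_0$ of words, of weight at least $We^{-o(t)}$, for which these data coincide.

Fix the letters in chunks $1,\dots,i-1$. We claim that the contents of chunk $i$ that follow them in some word of $\cF_0$ have total weight at most $e^{g_i}$. If $g_i=2\ell$, this holds because all words of length at most $\ell$ and of a given length have total weight at most $3^\ell$. Otherwise each such content $\zeta$ satisfies $\Phi_{j'}\ge\Phi_j-g_i$, while $\sum_\zeta w(\zeta)e^{\Phi_{j'}}\le e^{\Phi_j}$ by \eqref{eq:basic}. This proves the claim. Summing over the chunks from the last to the first, we conclude:
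\begin{quote}
$(*)$ For any set $C$ of chunks and any fixed letters outside them, the contents of the chunks in $C$ that produce a word of $\cF_0$ have total weight at most $\exp\sum_{i\in C}g_i$.
\end{quote}

We now put the chunks into a new order. The \emph{level} is the sum of the gains of the chunks placed so far. As long as both a chunk with negative gain and one with non-negative gain remain, place one with negative gain if the level is at least $D$, and one with non-negative gain otherwise. During this phase the level stays in $[0,D+2\ell]$. Then place the remaining chunks in any order. Now the level is monotone, and if it increases, then it does so by at most $\sum_ig_i$ in total. Consequently, the gains in any $h$ disjoint runs of consecutive chunks add up to at most $h(D+2\ell)+\ln W+k$.

Let $\cF$ be obtained by applying this permutation of the chunks to every word of $\cF_0$. This preserves weights and $(*)$, and since $\Gamma$ is abelian it also preserves sums. Every interval of $E$ consists of a run of complete chunks and at most $2\ell$ further positions. The letters in these positions contribute a factor of at most $3^{2\ell}$ per interval, and $(*)$ applies for each choice of them. So the total weight in question is at most $(3^{2\ell}e^{D+2\ell})^hWe^k\le d^{2h}We^{o(t)}$, where we used $\ln d\ge\ell^3$.
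\end{proof}

\paragraph{Overlaps.}
A \emph{short loop} in a word is a block of at most $\ell$ consecutive letters that contains a jump and has sum $0$. A word of length $t$ is \emph{tame} if short loops start at no more than $t/\ell$ of its positions. A path is tame if its word is tame.

\begin{lemma}\label{overlap}
Let $t$ be long. For every $y\in Y_t$ there is a distribution $Q_y$ on tame words of length $t$ with sum $y$ such that every tame path $\gamma$ of length $t$ satisfies
\[
\sum_{a\in\Gamma}\sum_\xi Q_y(\xi)\,O\big(\gamma,(a,\xi)\big)\le e^{o(t)}.
\]
\end{lemma}
\begin{proof}
A word that is not tame contains at least $t/\ell^2$ disjoint short loops. There are at most $4^t$ ways to place them, so by \eqref{eq:short} all such words together have weight at most $12^td^{-t/\ell^2}\le e^{-t}$. Remove them from the set $\cF$ of Lemma~\ref{balance}, and let $Q_y$ be proportional to $w$ on the rest. Then $Q_y(\xi)\le e^{o(t)}w(\xi)/W$.

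We sort the terms by the nonempty set $J$ of rounds in which $(a,\xi)$ shares an arc with $\gamma$. Given $J$ and $\xi$ there is at most one possible $a$, and
\[
Q_y(\xi)\,q^{-|J|}\le\frac{e^{o(t)}}W\prod_{r\notin J}w(\xi_r).
\]
The maximal intervals of $\{1,\dots,t\}\setminus J$ are the \emph{gaps}. A gap is \emph{inner} if it lies between two elements of $J$, and \emph{small} if it is inner and has length at most $\ell\ln d$. On $J$ the letters of $\xi$ are those of $\gamma$. In an inner gap $H$ they have the same sum $y_H$ as those of $\gamma$. There are at most $t/(\ell\ln d)+2$ gaps that are not small, and we apply Lemma~\ref{balance} to their union. Summing also over the letters in the small gaps, we see that $J$ contributes at most
\[
e^{o(t)}\prod_{H\text{ small}}m_{|H|}(y_H).
\]
By \eqref{eq:medium}, after extracting a total factor $e^{t/\ell}$ we may assume that each factor of the product is at most $1$. By \eqref{eq:short}, it is at most $3^\ell/d$ if $|H|\le\ell$ and $y_H\ne0$.

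It remains to sum over $J$. This set is determined by those of its gaps that contain a jump of $\gamma$, and these are of four kinds. For the gaps that are not inner there are at most $(t+1)^2$ choices. For the collection of inner gaps longer than $\ell$ there are at most $(e\ell)^{2t/\ell}$ choices. For the collection of gaps that are short loops of $\gamma$ there are at most $(1+\ell)^{t/\ell}$ choices, as $\gamma$ is tame. Each remaining gap has a factor of at most $3^\ell/d$, so these contribute at most $(1+\ell3^\ell/d)^t$. All four bounds are $e^{o(t)}$.
\end{proof}

\begin{corollary}\label{translate}
Let $t$ be long, $y\in Y_t$ and $A\subseteq\Gamma$. Then $A$ fails to reach $A+y$ in $t$ rounds with probability at most $\exp(-|A|e^{-o(t)})$.
\end{corollary}
\begin{proof}
We may assume that $y\ne0$ and $A\ne\emptyset$. Choose $a$ uniformly in $A$ and $\xi$ according to $Q_y$. By Lemma~\ref{overlap} the path $(a,\xi)$ satisfies $\cE\le e^{o(t)}/|A|$, and Lemma~\ref{janson} applies.
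\end{proof}

\subsection{Proof of Lemma~\ref{growth}}\label{s:growth}
Suppose first that the informed set $I$ has fewer than $N$ elements. Then at least $0.99d|I|$ edges leave it. For \pull, the number of newly informed vertices is a sum of independent indicators with mean at least $0.99|I|$. For \push, it has mean at least $(1-1/e)\cdot0.99|I|$, and changing one of the $|I|$ relevant calls changes it by at most one. So by the Chernoff bound and the bounded differences inequality, for all three protocols
\begin{equation}\label{eq:round}
\Pr\big(\text{at most }|I|/4\text{ vertices become informed in the next round}\big)\le e^{-|I|/4}.
\end{equation}

Let $s_0=s$ and $s_{i+1}=\lceil s_i/2\rceil$, and let $h$ be the first index with $e^{\theta s_h/8}\le N$. Our first tasks take one round each, and they succeed if the informed set grows by a factor $5/4$ or already has size at least $e^{\theta s_h/8}$. This size is attained after at most $\theta s+1$ such tasks, and by \eqref{eq:round} each attempt fails with probability at most $e^{-L/4}$.

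Next, for $i=h,\dots,1$, the task is to get from size $e^{\theta s_i/8}$ to size $e^{\theta s_{i-1}/8}$ in $s_i$ rounds. By the choice of $h$ we have $N<e^{\theta s_i}$. Thus $s_i$ is long, and $|Y_{s_i}|\ge e^{\theta s_i}$ because $s_i<u$. Let $A$ be a set of $\lceil e^{\theta s_i/8}\rceil$ informed vertices. Each translate of $A$ meets at most $|A|^2$ translates. So we can greedily pick $\lceil e^{\theta s_i/4}\rceil$ elements $y\in Y_{s_i}$ for which the sets $A+y$ are disjoint. If $A$ reaches all of these sets, then the task succeeds. By Corollary~\ref{translate} and a union bound, an attempt fails with probability at most $\exp(-e^{\theta s_i/9})\le e^{-Ls_i/4}$.

In total there are $J\le\theta s+\log_2s+2$ tasks, so $9^J\le e^s$, and their durations add up to at most $3s$. The claim follows from Lemma~\ref{retry} with $\lambda=L/4$. \qed

\subsection{Proof of Lemma~\ref{connect}}\label{s:connect}
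Since $s<u$, we have $|Y_s|\ge e^{\theta s}$ or $N\ge e^{\theta s}$. We treat these cases separately. Note that $o(t)=o(s)$.

\paragraph{The case $|Y_s|\ge e^{\theta s}$.}
We take $j=0$. The plan is to replace $A$ and $B$ by two sets that are translates of each other, so that Corollary~\ref{translate} applies. Call $(a,b)\in A\times B$ \emph{good} if $b-a\in Y_t$. At least half of the pairs are good, so at least $|A|/4$ vertices of $A$ lie in at least $|B|/4$ good pairs each. Let $A'$ consist of $M=\lceil e^{\theta s/10}\rceil$ of these vertices.

We apply Corollary~\ref{translate} to the first $s$ rounds and take a union bound over the at most $3^s$ elements of $Y_s$. Except with probability $\exp(-e^{\theta s/11})$, the set $A'$ reaches $A'+y$ for every $y\in Y_s$. Then there are $a\in A'$ and $Y'\subseteq Y_s$ with $|Y'|\ge|Y_s|/M$ such that every vertex of $a+Y'$ is reached from $A$ in these rounds.

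Let $B'$ consist of $M$ vertices $b$ for which $(a,b)$ is good, and expose the last $s$ rounds. In the same way, as $Y_s=-Y_s$, the set $B'+y$ reaches $B'$ for every $y\in Y_s$, except with probability $\exp(-e^{\theta s/11})$. Then there are $b\in B'$ and $Y''\subseteq Y'$ with $|Y''|\ge|Y_s|/M^2\ge e^{\theta s/2}$ such that every vertex of $b+Y''$ reaches $B$ in these rounds.

Finally $b-a\in Y_t$. By Corollary~\ref{translate}, $a+Y''$ reaches $b+Y''$ in the $t$ middle rounds, except with probability $\exp(-e^{\theta s/3})$. This proves the lemma in the first case.

\paragraph{The case $N\ge e^{\theta s}$.}
Let $k=\lfloor\theta s/30\rfloor$ and $j=2k$. Here the plan is to spread out both ends of a path by random walks. We first show that the sum of two independent walks says little about either of them, in the sense that
\begin{equation}\label{eq:split}
\Sigma:=\sum_y\max_vp_k(v)\,p_k(y-v)\le e^{-k/4}.
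\end{equation}
Let $V$ and $V'$ be the sums of independent uniform generators $s_1,\dots,s_k$ and $s_1',\dots,s_k'$. Then $\Sigma$ is the largest probability with which one can guess $V$ from $V+V'$. The sequence $\Pi$ of the unordered pairs $\{s_i,s_i'\}$ determines $V+V'$. So, if $\tilde V$ is a conditionally independent copy of $V$ given $\Pi$, then
\[
\Sigma\le\E\max_v\Pr(V=v\mid\Pi)\le\Big(\E\sum_v\Pr(V=v\mid\Pi)^2\Big)^{1/2}=\Pr(V=\tilde V)^{1/2}.
\]
Now $V-\tilde V$ is distributed like the sum of $s_i-s_i'$ over an independent uniformly random set of indices. Lemma~\ref{heat} with $M=N-1$ and $\lambda=1/5$ therefore gives
\[
\Pr(V=\tilde V)=2^{-k}\sum_{i=0}^k\binom kip_{2i}(0)\le0.52^k+2\sqrt{\frac{d+1}{N-1}}\le e^{-k/2},
\]
since $N\ge\max\{e^{30k},d^K\}$. This proves \eqref{eq:split}.

We now construct a random path of length $t+2k$. It starts at a uniform $a\in A$ with the jumps $s_1,\dots,s_k$, and it ends at a uniform $b\in B$ with the jumps $s_1',\dots,s_k'$. Its middle part has to lead from $a+V$ to $b-V'$. By assumption $y=b-a-V-V'$ lies in $Y_t$ with probability at least $1/2$. On this event we draw the middle word from $Q_y$. Let $Q$ be the distribution of the path conditional on this event.

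Fix $\gamma$ in the support of $Q$, and generate $\gamma'$ as just described, without conditioning. Let $\Lambda=e^{o(s)}$ be the bound in Lemma~\ref{overlap}. Let $H_1$ and $H_2$ be the numbers of arcs shared with $\gamma$ in the first and in the last $k$ rounds. These are independent. In each such round $\gamma'$ takes the jump of $\gamma$ with probability $1/d\le2q$. Moreover, at each time up to $k$ it is at any given vertex with probability at most $1/|A|\le e^{-3k}$, and symmetrically for the last $k$ rounds. Splitting according to the first, respectively last, shared arc, we obtain
\[
\E\,q^{-H_i}\le3^k,\qquad\E\big[q^{-H_i};H_i\ge1\big]\le k3^ke^{-3k},\qquad i=1,2.
\]
Given the two outer parts, the expected factor due to the middle part is at most $1+\Lambda$ by Lemma~\ref{overlap}. Hence the event $\{y\in Y_t,\ H_1+H_2\ge1\}$ contributes at most
\[
(1+\Lambda)\cdot2k9^ke^{-3k}\le e^{-k/4}
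\]
to the expectation of $O(\gamma,\gamma')$.

On the event $\{y\in Y_t,\ H_1=H_2=0\}$ only the middle parts overlap. Let $\gamma_0$ be the middle part of $\gamma$, with time shifted by $k$. Given $a$ and $b$, this event contributes at most
\[
\sum_{y\in Y_t}\sum_vp_k(v)\,p_k(b-a-y-v)\sum_\xi Q_y(\xi)\,O\big(\gamma_0,(a+v,\xi)\big)\le\Sigma\Lambda\le\Lambda e^{-k/4},
\]
by Lemma~\ref{overlap} and \eqref{eq:split}. The conditioning in $Q$ costs a factor of at most $2$. Thus
\[
\cE\le2(1+\Lambda)e^{-k/4}\le e^{-\theta s/200},
\]
and since $k\le s$ the claim follows from Lemma~\ref{janson}. \qed

\subsection{Proof of Lemma~\ref{low}}\label{s:low}
Applying \eqref{eq:dense} to a smallest trap gives $m_r(0)\ge1.01^r/N$ for even $r$. Since $m_{i+r}(y)\ge m_i(y)m_r(0)$, a deficit in the first moment can be made up by waiting. More precisely, for all $h\ge0$
\begin{equation}\label{eq:wait}
m_i(y)\ge e^{-h}\quad\Longrightarrow\quad\tau(y)\le i+101(h+\ln N)+2.
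\end{equation}
Recall that $\ln d\le\ln N<\theta u$ and $|Y_u|<e^{\theta u}$. Let $v=\lfloor u/1000\rfloor$ and $Z=\{y:m_v(y)\ge e^{-4v}\}$. By \eqref{eq:wait} we have $Z\subseteq Y_u$, and hence $|Z|\le e^{\alpha v}$.

We measure the spread of $m_r$ by $R(r)=\sum_ym_r(y)^\alpha$. As $0<\alpha<1$, the functional $f\mapsto\sum_yf(y)^\alpha$ on non-negative functions is subadditive, and it is submultiplicative under convolution. Read a word of length $v$ from left to right, and end the current piece as soon as its length $i$ and its sum $y$ satisfy $m_i(y)<e^{-3v}$. One more letter decreases this quantity by a factor of at most $d\le e^v$. So the sums of all pieces, including the unfinished and possibly empty last one, lie in $Z$. It follows that
\[
m_v\le\sum_{j\ge0}\big(ve^{-3v}\one_Z\big)^{*j}*\big(3^v\one_Z\big).
\]
Since $|Z|(ve^{-3v})^\alpha\le e^{-\alpha v}\le1/2$, we get $R(v)\le2|Z|3^{\alpha v}\le e^{3\alpha v}$. As $R$ is non-decreasing and submultiplicative, for all $r$ and $h$
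\begin{equation}\label{eq:R}
R(r)\le e^{3\alpha(r+v)}\qquad\text{and}\qquad\sum_{y:\,m_r(y)<e^{-h}}m_r(y)\le e^{-(1-\alpha)h+3\alpha(r+v)}.
\end{equation}
Part a) follows from $n\le R(\tau)\le e^{4\alpha\tau}$. For b) take $r=19u$ and $h=2u$ in \eqref{eq:R}, and note that by \eqref{eq:wait} every $y$ with $m_{19u}(y)\ge e^{-2u}$ lies in $Y_{300u}$.

For c) let $W=m_\tau(x)\ge1$, and let $\cF$ be the set of words of length $\tau$ with sum $x$ from Lemma~\ref{balance}. Read a word of $\cF$ from left to right. End the current piece, with length $i$ and sum $y$, as soon as $m_i(y)<e^{-\eps t}$ or $i=t$, and call it \emph{early} in the first case. Every piece satisfies $m_i(y)\ge e^{-\eps t}/d$, so by \eqref{eq:wait} its sum lies in $Y_{t'}$. At most $J=\lfloor\tau/t\rfloor+1$ pieces are not early. It therefore suffices to find a word in $\cF$ with fewer than $\eps\tau/t$ early pieces.

By \eqref{eq:R}, all possible early pieces together have weight at most
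\[
te^{-(1-\alpha)\eps t+3\alpha(t+v)}\le e^{-\eps t/2}.
\]
Consider the words of $\cF$ with exactly $j$ early pieces. There are at most $2^{j+J+1}$ possibilities for the order in which early and other pieces occur. Once this order and the early pieces are fixed, the remaining positions form at most $J$ known intervals, to which Lemma~\ref{balance} applies. So these words have total weight at most
\[
2^{j+J+1}e^{-j\eps t/2}\cdot Wd^{2J}e^{o(\tau)}=\big(2e^{-\eps t/2}\big)^jWe^{o(\tau)},
\]
where we used that $t$ is long. The sum over all $j\ge\eps\tau/t$ is at most $We^{-\eps^2\tau/2+o(\tau)}$, which is less than $w(\cF)$. Hence the required word exists. \qed

\end{document}
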